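\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\stp}{stp}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Aut}{Aut}

\title{A short proof that theories with S-DOP have a $\Sigma^1_1$-complete isomorphism relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\kappa$ be inaccessible and let $T$ be superstable with the strong dimensional order property (S-DOP). Moreno proved that the isomorphism relation of any classifiable theory reduces continuously to $\cong_T$, and that $\cong_T$ is consistently $\Sigma^1_1$-complete. We give a short proof of a stronger statement: in ZFC, every $\Sigma^1_1$ equivalence relation on $\kappa^\kappa$ reduces continuously to $\cong_T$. The proof uses only linear algebra over $\mathbb F_2$, an ultrafilter, and textbook stability theory.
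\end{abstract}

\section{Introduction}

Borel reducibility in the generalized Baire space compares first-order theories through the isomorphism relations $\cong_T$ on their models of size $\kappa$. Friedman, Hyttinen and Kulikov \cite{FHK} asked whether this comparison respects Shelah's main dividing line: does $\cong_{T'}$ reduce to $\cong_T$ whenever $T'$ is classifiable and $T$ is not? The answer is positive at many successor cardinals \cite{Mo2}.

At inaccessible $\kappa$, positive answers were given by Hyttinen and Moreno \cite{HM} for stable $T$ with OCP, and by Moreno \cite{Mo1} for superstable $T$ with S-DOP. In the latter case Moreno shows that $E^\kappa_{\lambda\text{-club}}\le_c{\cong_T}$ for $\lambda=(2^\omega)^+$. Together with a reduction from \cite{HM}, this gives ${\cong_{T'}}\le_c{\cong_T}$ for classifiable $T'$. Together with completeness results for $E^\kappa_{\lambda\text{-club}}$, such as \cite{HK}, it gives the $\Sigma^1_1$-completeness of $\cong_T$ in $L$ and in a forcing extension. Later work with Ehrenfeucht--Mostowski models covers more theories $T$ at inaccessible $\kappa$, with weaker conclusions: completeness in a forcing extension \cite{Mo2}, and reductions from theories with fewer than $\kappa$ models of size $\kappa$ \cite{FM}.

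We prove the following. The conclusions of \cite{Mo1} just listed are special cases (Section~\ref{sec:cor}).

\begin{theorem}\label{main}
Suppose $\kappa$ is inaccessible and $T$ is a countable complete superstable theory with S-DOP. Then $E\le_c{\cong_T}$ for every $\Sigma^1_1$ equivalence relation $E$ on $\kappa^\kappa$.
\end{theorem}

The argument of \cite{Mo1} recovers a function modulo a club filter from a model. This needs an elaborate tree, and a long analysis of an isomorphism at a suitable point of a stationary set. We use instead a tree whose levels are vector spaces, and we only have to find one branch of it. Translations prove one direction of the reduction. For the other, a dimension count shows that an isomorphism of models determines the image of each node up to finitely many possibilities, and an ultrafilter chooses among them.

Several ingredients come from earlier work. Coding by dimensions is Shelah's \cite[X.2]{Sh}. Laskowski and Shelah \cite{LS} code graphs in this way for $\omega$-stable theories, and they too face the problem that isomorphisms need not preserve vertices. From \cite{Mo1} we keep the shape of the models, which are $a$-primary over Morley sequences attached to comparable pairs of nodes, with cardinals as colours. Our Lemma~\ref{preserve} plays the role of the lemma on nice sets there. Replacing the levels of a tree by $\mathbb F_2$-vector spaces is an idea of Shelah, Tuuri and V\"a\"an\"anen \cite{STV}. Shelah and V\"ais\"anen \cite{SV} already coded $\Sigma^1_1$ equivalence relations, at inaccessible $\kappa$, by isomorphism of structures in an infinitary vocabulary. The ultrafilter argument is the usual way to find a branch in a system of finite width.

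Throughout, $\kappa$ is strongly inaccessible, and theories are complete and in a countable relational vocabulary. The topology of $\kappa^\kappa$ is generated by the sets $\{f\mid\zeta\subset f\}$, $\zeta\in\kappa^{<\kappa}$. A binary relation on $\kappa^\kappa$ is $\Sigma^1_1$ if it is the projection of a closed subset of $(\kappa^\kappa)^3$. We write $E\le_cE'$ if some continuous $F$ satisfies $f\,E\,g\Leftrightarrow F(f)\,E'\,F(g)$.

\begin{definition}
Fix a bijection $\pi\colon\kappa^{<\omega}\to\kappa$. Each $f\in\kappa^\kappa$ codes the structure $\mathcal A_f$ on $\kappa$ in which the $m$-th relation holds of $\bar\alpha$ if and only if $f(\pi(m,\bar\alpha))\ge1$. We put $f\cong_Tg$ if $\mathcal A_f$ and $\mathcal A_g$ are isomorphic models of $T$, or if neither is a model of $T$.
\end{definition}

\begin{definition}
For regular $\lambda<\kappa$, we put $f\,E^\kappa_{\lambda\text{-club}}\,g$ if $f$ and $g$ agree on an unbounded subset of $\kappa$ that is closed under suprema of increasing $\lambda$-sequences.
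\end{definition}

\section{Preliminaries}

\subsection{Coloured trees}

Fix a $\Sigma^1_1$ equivalence relation $E$ and a closed set $C\subseteq(\kappa^\kappa)^3$ such that $f\,E\,g$ if and only if $(f,g,h)\in C$ for some $h$. We write $f|\delta$ for $f\restriction(\delta+1)$, and likewise for triples. Sums in this subsection are formal sums with coefficients in $\mathbb F_2$.

\begin{definition}
For $\delta<\kappa$, let $J_\delta$ be the $\mathbb F_2$-vector space with basis $\{u|\delta\mid u\in C\}$, and let $0_\delta$ be its zero. Let $J$ be the disjoint union of these spaces, with $\hgt(\eta)=\delta$ for $\eta\in J_\delta$. For $\gamma<\delta$, restriction extends to a linear map $\eta\mapsto\eta|\gamma$ from $J_\delta$ to $J_\gamma$. We order $J$ as a tree by $\eta|\gamma<\eta$.

Let $\partial$ be the linear map on $J_\delta$ that sends each basis vector $(f|\delta,g|\delta,h|\delta)$ to the formal sum $f|\delta+g|\delta$. For $f\in\kappa^\kappa$, the \emph{colour} of $\eta\in J_\delta$ is
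\[c_f(\eta)=f|\delta+\partial\eta.\]
\end{definition}

Every level has size $\kappa$, because $E$ is reflexive and $\kappa^{<\kappa}=\kappa$. There are $\kappa$ possible colours, and there are $\kappa$ cardinals strictly between $2^\omega$ and $\kappa$. So we can fix an injection $\ell$ that assigns such a cardinal to each triple $(\gamma,\delta,\text{colour})$. An \emph{edge} is a pair $(\xi,\eta)$ of nodes with $\xi<\eta$, and we put
\[\mu_f(\xi,\eta)=\ell\big(\hgt(\xi),\hgt(\eta),c_f(\xi)\big).\]
On edges between nodes of height at most $\delta$, the function $\mu_f$ depends only on $f|\delta$.

\begin{lemma}\label{translate}
If $f\,E\,g$, then $J$ has an automorphism $\sigma$ with $\mu_g(\sigma e)=\mu_f(e)$ for every edge $e$.
\end{lemma}

\begin{proof}
Take $u=(f,g,h)\in C$ and let $\sigma(\eta)=\eta+u|\delta$ for $\eta\in J_\delta$. This permutes each level and commutes with restriction. Moreover $c_g(\sigma\eta)=g|\delta+\partial\eta+f|\delta+g|\delta=c_f(\eta)$.
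\end{proof}

\begin{lemma}\label{branch}
Let $S_\delta\subseteq J$ be finite for $\delta<\kappa$. Suppose that for all $\gamma<\delta<\kappa$ there is an edge $e$ with both ends in $S_\gamma\cup S_\delta$ and $\mu_f(e)=\mu_g(0_\gamma,0_\delta)$. Then $f\,E\,g$.
\end{lemma}

\begin{proof}
The condition on $\mu_f(e)$ says that $e=(\xi,\eta)$, where $\hgt(\xi)=\gamma$, $\hgt(\eta)=\delta$ and $\partial\xi=f|\gamma+g|\gamma$. We first find an unbounded chain of such nodes $\xi$.

Choose $n<\omega$ and an unbounded $X\subseteq\kappa$ such that $S_\delta=\{\eta^i_\delta\mid i<n\}$ has size $n$ for all $\delta\in X$. Fix an ultrafilter on $X$ containing the final segments. For each $i$, at most one $\gamma$ satisfies $\hgt(\eta^i_\delta)=\gamma$ for almost all $\delta$. Let $\gamma\in X$ be none of these finitely many ordinals. Then, for almost all $\delta$, the set $S_\delta$ has no node of height $\gamma$ and $S_\gamma$ has no node of height $\delta$. For such $\delta$, the given edge has its lower end in $S_\gamma$ and its upper end in $S_\delta$. Hence there are $\xi_\gamma\in S_\gamma\cap J_\gamma$ and $i(\gamma)<n$ with
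\[\partial\xi_\gamma=f|\gamma+g|\gamma\qquad\text{and}\qquad\xi_\gamma<\eta^{i(\gamma)}_\delta\ \text{ for almost all }\delta.\]
Let $X'$ be an unbounded set on which $i(\gamma)$ is constant. Any two of the nodes $\xi_\gamma$, $\gamma\in X'$, lie below a common node, so these nodes form a chain.

Restriction cannot increase the number of basis vectors in a sum. So the number of terms of $\xi_\gamma$ is nondecreasing on $X'$. As $\kappa$ is regular and uncountable, we may assume that it is a constant $m$. Then restriction matches the terms of these nodes bijectively. Taking unions, we get triples $u_j=(f_j,g_j,h_j)$, $j<m$, with $\xi_\gamma=\sum_ju_j|\gamma$ for $\gamma\in X'$. Since $C$ is closed, $u_j\in C$, and so $f_j\,E\,g_j$.

Take $\gamma\in X'$ so large that restriction is injective on the finite set $\{f,g,f_j,g_j\mid j<m\}$. The equation for $\partial\xi_\gamma$ gives
\[f+g=\sum_{j<m}(f_j+g_j).\]
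The $E$-class of $f$ contains an even number of the terms on the right, hence an even number of those on the left. Thus $f\,E\,g$.
\end{proof}

\subsection{Strong DOP}

From now on $T$ is superstable. We work in a monster model $\mathcal M$, with $\acl$ taken in $\mathcal M^{eq}$. The letters $p,q,r$ denote stationary types in finitely many variables, identified with their global non-forking extensions. We say that $p$ is \emph{based on} $X$ if it does not fork over $X$, and then $p|X$ is its restriction to $\acl(X)$. A \emph{Morley sequence of $p$ over $X$} is an $X$-independent family of realizations of $p|X$. It is an indiscernible set over $X$. We write $p\perp X$ if $p$ is orthogonal to every type based on $X$.

The prefix $a$ stands for Shelah's $F^a_\omega$. Thus a model is \emph{$a$-saturated} if it realizes all strong types over its finite subsets. The type $\tp(d/X)$ is \emph{$a$-isolated over} a finite $B\subseteq X$ if $\stp(d/B)\vdash\tp(d/X)$. Equivalently, every realization of $\stp(d/B)$ is independent from $X$ over $B$. An $a$-saturated model is \emph{$a$-primary over $X$} if it has the form $X\cup\{d_i\mid i<\alpha\}$, with each $\tp(d_i/Xd_{<i})$ $a$-isolated over a finite set.

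Besides the basic calculus of forking, we use the following standard facts. See \cite[Chapters III--V and X.1]{Sh} or \cite[Chapter 1]{Pi}.

\begin{fact}\label{primary}
Over every set $X$ there is an $a$-primary model, unique up to isomorphism over $X$. It has size at most $|X|+2^\omega$ and embeds over $X$ in every $a$-saturated model containing $X$. Every indiscernible set over $X$ in it is countable.
\end{fact}

\begin{fact}\label{orth}
Let $p$ be based on $X$, and let $I$ be a Morley sequence of $p$ over $X$.
\begin{enumerate}
\item For any set $Y$, we can make $I$ a Morley sequence over $XY$ by discarding finitely many members if $Y$ is finite, and at most $|Y|$ members otherwise.
\item If $q\perp p$ is based on $X$ and $b\models q|X$, then $I$ is a Morley sequence over $Xb$.
\item If $B\subseteq X$, $p\perp B$ and $Y\downarrow_BX$, then $p\perp Y$.
\end{enumerate}
\end{fact}

\begin{fact}\label{regular}
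Let $N$ be an $a$-saturated model.
\begin{enumerate}
\item Every non-algebraic type based on $N$ is non-orthogonal to a regular type based on $N$.
\item Let $p\not\perp r$ be based on $N$, with $r$ regular, and let $b\models p|N$. Every $a$-saturated model containing $Nb$ contains some $b'\models r|N$ dominated by $b$ over $N$. That is, $b\downarrow_NY$ implies $b'\downarrow_NY$ for all $Y$.
\item Two types non-orthogonal to the same regular type are non-orthogonal to each other.
\end{enumerate}
\end{fact}

\begin{definition}[\cite{Mo1}]
$T$ has \emph{S-DOP} if there are $a$-saturated models $M_0\subseteq M_1\cap M_2$, with $M_1\downarrow_{M_0}M_2$, such that the following holds. Over every $a$-prime model over $M_1\cup M_2$ there is a non-algebraic type that is orthogonal to $M_1$ and to $M_2$ and does not fork over $M_1\cup M_2$.
\end{definition}

\begin{lemma}\label{witness}
If $T$ has S-DOP, then there are a finite set $A$, a Morley sequence $(a,a')$ of a non-algebraic type $q$ over $A$, and a non-algebraic type $p^*$ based on $Aaa'$, such that $p^*\perp Aa$ and $p^*\perp Aa'$.
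\end{lemma}

\begin{proof}
Let $M_0,M_1,M_2$ and $p^*$ witness S-DOP. By superstability, choose finite tuples $b\in M_1$ and $c\in M_2$ such that $p^*$ is based on $bc$, and a finite $A\subseteq M_0$ with $bc\downarrow_AM_0$. Then $b\downarrow_Ac$, $p^*\perp Ab$ and $p^*\perp Ac$.

Let $b'c'$ realize $\stp(bc/A)$ independently from $bc$ over $A$. The tuples $b,c,b',c'$ are independent over $A$. So $a=bc'$ and $a'=b'c$ form a Morley sequence of $q=\stp(bc/A)$ over $A$. Since $Aa\downarrow_{Ab}Abc$, Fact~\ref{orth}(3) gives $p^*\perp Aa$, and symmetrically $p^*\perp Aa'$. If $q$ were algebraic, $p^*$ would be based on $A$ and hence orthogonal to itself, which is impossible.
\end{proof}

\section{Construction of models}

Assume that $T$ has S-DOP, and fix $A,a,a',q,p^*$ as in Lemma~\ref{witness}. Let $(a_\xi)_{\xi\in J}$ be a Morley sequence of $q$ over $A$, and let $V=A\cup\bigcup_\xi a_\xi$. For an edge $e=(\xi,\eta)$ put
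\[P_e=\{\rho(p^*)\mid\rho\in\Aut(\mathcal M/A),\ \rho(aa')=a_\xi a_\eta\}.\]
The members of $P_e$ are non-algebraic, based on $Aa_\xi a_\eta$, and orthogonal to $Aa_\xi$ and to $Aa_\eta$. Also $1\le|P_e|\le2^\omega$, since $\acl(Aa_\xi a_\eta)$ is countable. For all edges $e$, all $p\in P_e$ and all $\alpha<\kappa$, choose $b_{e,p,\alpha}\models p|V$ so that the whole family is independent over $V$.

\begin{definition}
For $f\in\kappa^\kappa$, let $\Gamma^f$ consist of $A$, the \emph{vertices} $a_\xi$ for $\xi\in J$, and the \emph{edge tuples} $b_{e,p,\alpha}$ with $\alpha<\mu_f(e)$. A vertex has \emph{type} $q$ and \emph{base} $A$. The edge tuple $b_{e,p,\alpha}$, where $e=(\xi,\eta)$, has \emph{type} $p$ and \emph{base} $Aa_\xi a_\eta$. A subfamily $Z\subseteq\Gamma^f$ is \emph{closed} if it contains $A$ and the base of each of its tuples.
\end{definition}

Unions of closed sets are closed. We use the same symbol for a family of tuples and for the set of their coordinates.

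\begin{lemma}\label{indep}
Let $Z\subseteq\Gamma^f$ be closed, and let $Y\supseteq Z$ satisfy $Y\downarrow_Z\Gamma^f$.
\begin{enumerate}
\item The vertices outside $Z$ form a Morley sequence of $q$ over $Y$.
\item If an edge $e$ has an end $\xi$ with $a_\xi\notin Z$, then $p\perp Y$ for all $p\in P_e$.
\item Suppose $r$ is based on $Y$ and is orthogonal to the types of all tuples of $\Gamma^f\setminus Z$. Then every Morley sequence of $r$ over $Y$ is a Morley sequence over $Y\Gamma^f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each edge tuple is independent over its base from $V$ together with the other edge tuples. Since $Z$ is closed, transitivity gives $Z\downarrow_{Z\cap V}V$. List the tuples of $\Gamma^f\setminus Z$ with the vertices first. By these two remarks, each tuple in the list is independent over its base from $Z$ together with its predecessors. Since $Y\downarrow_Z\Gamma^f$, we may replace $Z$ by $Y$ in this statement. This proves (1), and (3) follows by induction along the list from Fact~\ref{orth}(2).

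For (2), let $\eta$ be the other end of $e$. By (1) we have $a_\xi\downarrow_AYa_\eta$, so $Y\downarrow_{Aa_\eta}Aa_\xi a_\eta$. As $p\perp Aa_\eta$, Fact~\ref{orth}(3) applies.
\end{proof}

Apply (2) with $Y=Z$ the base of a second edge. We see that
\begin{equation}\label{distinct}
\text{types attached to different edges are orthogonal to each other and to $q$.}
\end{equation}

The next lemma lets us build an $a$-primary model over $\Gamma^f$ level by level, which will make the reduction continuous.

\begin{lemma}\label{preserve}
Let $Z$ and $Y$ be as in Lemma~\ref{indep}. Suppose that $Z$ contains infinitely many vertices, and every edge tuple of $\Gamma^f$ whose base lies in $Z$. If $\tp(d/Y)$ is $a$-isolated over $B$, then so is $\tp(d/Y\Gamma^f)$.
\end{lemma}

\begin{proof}
The hypothesis holds for every realization of $r=\stp(d/B)$, so it is enough to show $d\downarrow_BY\Gamma^f$.

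Suppose first that $d$ forks with $YV$ over $B$. Then it forks with $Y_0\bar a$, for a finite $Y_0$ with $AB\subseteq Y_0\subseteq Y$ and a finite sequence $\bar a$ of distinct vertices outside $Z$. By Lemma~\ref{indep}(1), $\bar a$ is a Morley sequence of $q$ over $Y_0$. By Fact~\ref{orth}(1), $Z$ contains one of the same length. Hence an automorphism fixing $\acl(Y_0)$ moves $\bar a$ into $Z$. It moves $d$ to a realization of $\stp(d/B)$ that forks with $Y$ over $B$, contrary to $a$-isolation.

Thus $d\models r|YV$. By Lemma~\ref{indep}(2), the type of each tuple of $\Gamma^f$ outside $ZV$ is orthogonal to $Y$, hence to $r$. Lemma~\ref{indep}(3), applied to $ZV$ and $YV$, gives $d\models r|Y\Gamma^f$.
\end{proof}

\begin{lemma}\label{continuous}
There are $a$-primary models $M^f$ over $\Gamma^f$, and a continuous $F\colon\kappa^\kappa\to\kappa^\kappa$, such that $\mathcal A_{F(f)}\cong M^f$ for all $f$.
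\end{lemma}

\begin{proof}
Let $\Gamma^f_\delta$ consist of $A$, the vertices $a_\xi$ with $\hgt(\xi)\le\delta$, and the edge tuples of $\Gamma^f$ based on these. It depends only on $f|\delta$. By recursion choose an $a$-primary model $M^f_\delta$ over $\Gamma^f_\delta\cup\bigcup_{\gamma<\delta}M^f_\gamma$ and an enumeration of it of length $\kappa$, both depending only on $f|\delta$. The union $M^f$ of this chain is an $a$-saturated model of size $\kappa$.

Concatenate the constructions of the models $M^f_\delta$ into one sequence $(d_i)$. If $d_i$ is added at stage $\delta$, then its type over $Y_i=\Gamma^f_\delta d_{<i}$ is $a$-isolated over some finite $B_i$. We show by induction that $\tp(d_i/\Gamma^fd_{<i})$ is $a$-isolated over $B_i$. For $j<i$ we have $B_j\subseteq\Gamma^f_\delta d_{<j}$ and, by induction, $d_j\downarrow_{B_j}\Gamma^fd_{<j}$. So $Y_i\downarrow_{\Gamma^f_\delta}\Gamma^f$ by transitivity, and Lemma~\ref{preserve} applies. Therefore $M^f$ is $a$-primary over $\Gamma^f$.

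Merge the enumerations of the $M^f_\delta$ using a fixed bijection between $\kappa\times\kappa$ and $\kappa$, and delete repetitions. This gives a bijection $k_f\colon\kappa\to M^f$. Since $\kappa$ is regular, each proper initial segment of $k_f$ is determined by a proper initial segment of $f$. Let $F(f)$ be the characteristic function, under $\pi$, of the relations that make $k_f$ an isomorphism. All the $M^f$ are substructures of $\mathcal M$, so each proper initial segment of $F(f)$ is determined by one of $k_f$. Hence $F$ is continuous.
\end{proof}

We need two properties of $M^f$: its elements have finite supports, and its dimensions are the prescribed ones.

\begin{lemma}\label{support}
One can assign a finite closed set $Z(d)\subseteq\Gamma^f$ to each $d\in M^f$ so that $D\downarrow_{Z(D)}\Gamma^f$ for all nonempty $D\subseteq M^f$, where $Z(D)=\bigcup_{d\in D}Z(d)$.
\end{lemma}

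\begin{proof}
Let $(d_i,B_i)$ be a construction of $M^f$ over $\Gamma^f$, with the $d_i$ distinct and outside $\Gamma^f$. For $d\in\Gamma^f$ let $Z(d)$ be any finite closed set containing $d$. Recursively let $Z(d_i)=A\cup\bigcup_{d\in B_i}Z(d)$.

Fix a closed $Z$ and let $D^*=\{d_i\mid Z(d_i)\subseteq Z\}$. If $d_i\in D^*$, then $B_i$ is contained in $Z$ together with the earlier members of $D^*$, and $d_i\downarrow_{B_i}\Gamma^fd_{<i}$. By transitivity $D^*\downarrow_Z\Gamma^f$. For $Z=Z(D)$ we have $D\subseteq Z\cup D^*$, which proves the lemma.
\end{proof}

For $r$ based on a model $M$, let $\dim(r,M)$ be the supremum of the sizes of the Morley sequences of $r$ in $M$ over finite subsets of $M$ on which $r$ is based.

\begin{lemma}\label{dimension}
Let $r$ be a regular type based on $M^f$. Then:
\begin{enumerate}
\item if $r\not\perp q$, then $\dim(r,M^f)=\kappa$;
\item if $r\not\perp p$ for some $p\in P_e$, then $\dim(r,M^f)=\mu_f(e)$;
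\item otherwise $\dim(r,M^f)\le\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{distinct} and Fact~\ref{regular}(3), the cases are exclusive and $e$ is unique in case (2). Let $\theta$ be $\kappa$, $\mu_f(e)$ or $\omega$, according to the case. Since $|P_e|\le2^\omega<\mu_f(e)$, at most $\theta$ tuples of $\Gamma^f$ have a type non-orthogonal to $r$.

For the upper bound, let $I\subseteq M^f$ be a Morley sequence of $r$ over a finite $D\subseteq M^f$. Choose a closed $Z\supseteq Z(D)$ of size at most $\theta$ that contains all those tuples. Then $D\downarrow_Z\Gamma^f$. After we discard at most $\theta$ members, $I$ is a Morley sequence over $DZ$, and so over $D\Gamma^f$ by Lemma~\ref{indep}(3). What remains is indiscernible over $\Gamma^f$, hence countable by Fact~\ref{primary}. Thus $\dim(r,M^f)\le\theta$.

For the lower bound in cases (1) and (2), note that $\Gamma^f$ contains a Morley sequence $I$, over a finite set $B\subseteq\Gamma^f$, of a type non-orthogonal to $r$, with $|I|=\theta>2^\omega$. Enlarge $B$ to a finite $D\subseteq M^f$ on which $r$ is based, and take an $a$-saturated $N$ of size at most $2^\omega$ with $D\subseteq N\subseteq M^f$. After we discard at most $2^\omega$ members, $I$ is a Morley sequence over $N$. By Fact~\ref{regular}(2), each $b\in I$ dominates over $N$ some realization $b'\in M^f$ of $r|N$. Replacing a member of an independent family by a tuple it dominates preserves independence. So the $b'$ form a Morley sequence of $r$ over $N$, hence over $D$, of size $\theta$.
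\end{proof}

\section{Main result on $M^f$}

By Lemma~\ref{continuous}, the following theorem completes the proof of Theorem~\ref{main}.

\begin{theorem}
For all $f,g\in\kappa^\kappa$, we have $M^f\cong M^g$ if and only if $f\,E\,g$.
\end{theorem}

\begin{proof}
Suppose $f\,E\,g$, and let $\sigma$ be given by Lemma~\ref{translate}. The vertices form an indiscernible set over $A$, so some $\tau\in\Aut(\mathcal M/A)$ sends each $a_\xi$ to $a_{\sigma\xi}$. Then $\tau(P_e)=P_{\sigma e}$. The families $(\tau(b_{e,p,\alpha}))$ and $(b_{\sigma e,\tau p,\alpha})$ are independent over $V$, and corresponding members have the same strong type over $V$. So the two families have the same type over $V$. Since $\mu_g(\sigma e)=\mu_f(e)$, some automorphism of $\mathcal M$ maps $\Gamma^f$ onto $\Gamma^g$. By the uniqueness of $a$-primary models, $M^f\cong M^g$.

Conversely, let $\Pi\colon M^g\to M^f$ be an isomorphism, extended to an automorphism of $\mathcal M$. Using Lemma~\ref{support} for $M^f$, define the finite sets
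\[D_\delta=\Pi(Aa_{0_\delta}),\qquad S_\delta=\{\xi\in J\mid a_\xi\in Z(D_\delta)\}.\]
We verify the hypothesis of Lemma~\ref{branch}, which then gives $f\,E\,g$.

Let $\gamma<\delta$ and $p\in P_{(0_\gamma,0_\delta)}$. By Fact~\ref{regular}(1) there is a regular $r\not\perp p$ based on $M^g$. By Lemma~\ref{dimension},
\[\dim(\Pi(r),M^f)=\dim(r,M^g)=\mu_g(0_\gamma,0_\delta).\]
This cardinal is uncountable and smaller than $\kappa$. By Lemma~\ref{dimension} again, there are an edge $e$ and $p'\in P_e$ with $p'\not\perp\Pi(r)$ and $\mu_f(e)=\mu_g(0_\gamma,0_\delta)$. By Fact~\ref{regular}(3), $p'\not\perp\Pi(p)$.

Let $Z=Z(D_\gamma)\cup Z(D_\delta)$ and $Y=ZD_\gamma D_\delta$. Then $Y\downarrow_Z\Gamma^f$ by Lemma~\ref{support}. The type $\Pi(p)$ is based on $D_\gamma D_\delta$, so $p'$ is not orthogonal to $Y$. By Lemma~\ref{indep}(2), both ends of $e$ lie in $S_\gamma\cup S_\delta$, as required.
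\end{proof}

\section{Corollaries}\label{sec:cor}

In this section $\kappa$ is inaccessible and $T$ is superstable with S-DOP.

\begin{corollary}
$E^\kappa_{\lambda\text{-club}}\le_c{\cong_T}$ for every regular $\lambda<\kappa$, in particular for $\lambda=(2^\omega)^+$.
\end{corollary}

\begin{proof}
We have $f\,E^\kappa_{\lambda\text{-club}}\,g$ if and only if $f\circ h=g\circ h$ for some strictly increasing $h\in\kappa^\kappa$ that is continuous at ordinals of cofinality $\lambda$. This is a closed condition on $(f,g,h)$, so Theorem~\ref{main} applies.
\end{proof}

\begin{corollary}\label{all}
${\cong_{T'}}\le_c{\cong_T}$ for every theory $T'$, in particular for every classifiable $T'$.
\end{corollary}

\begin{proof}
We recall why $\cong_{T'}$ is $\Sigma^1_1$. A witness $h$ for $f\cong_{T'}g$ codes one of two things. It may code an isomorphism between $\mathcal A_f$ and $\mathcal A_g$, its inverse, and Skolem functions verifying $T'$ in both. Or it may code, for each of the two structures, a sentence of $T'$ and Skolem functions verifying its negation. Any failure of these requirements is visible on finitely many values of $f,g,h$, so they define a closed set. Now apply Theorem~\ref{main}.
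\end{proof}

\begin{corollary}
It is a theorem of ZFC that $\cong_T$ is $\Sigma^1_1$-complete. In particular this holds in $L$, and in every forcing extension in which $\kappa$ is inaccessible.
\end{corollary}

\begin{proof}
The relation $\cong_T$ is $\Sigma^1_1$ by the proof of Corollary~\ref{all}, and every $\Sigma^1_1$ equivalence relation reduces to it by Theorem~\ref{main}.
\end{proof}

\begin{thebibliography}{STV}
\bibitem[FM]{FM} I. Feldman and M. Moreno, \emph{Fodor space in generalized descriptive set theory}, arXiv:2603.09510 (2026).
\bibitem[FHK]{FHK} S.-D. Friedman, T. Hyttinen and V. Kulikov, \emph{Generalized descriptive set theory and classification theory}, Mem. Amer. Math. Soc. \textbf{230} (2014), no.~1081.
\bibitem[HK]{HK} T. Hyttinen and V. Kulikov, \emph{On $\Sigma^1_1$-complete equivalence relations on the generalized Baire space}, Math. Log. Q. \textbf{61} (2015); arXiv:1209.3932.
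\bibitem[HM]{HM} T. Hyttinen and M. Moreno, \emph{On the reducibility of isomorphism relations}, Math. Log. Q. \textbf{63} (2017); arXiv:1509.05291.
\bibitem[LS]{LS} M. C. Laskowski and S. Shelah, \emph{Borel completeness of some $\aleph_0$-stable theories}, Fund. Math. \textbf{229} (2015), 1--46.
\bibitem[Mo1]{Mo1} M. Moreno, \emph{The isomorphism relation of theories with S-DOP in generalized Baire spaces}, arXiv preprint (2018); Ann. Pure Appl. Logic \textbf{173} (2022).
\bibitem[Mo2]{Mo2} M. Moreno, \emph{Shelah's Main Gap and the generalized Borel reducibility}, arXiv:2308.07510.
\bibitem[Pi]{Pi} A. Pillay, \emph{Geometric Stability Theory}, Oxford University Press, 1996.
\bibitem[Sh]{Sh} S. Shelah, \emph{Classification Theory}, 2nd ed., North-Holland, 1990.
\bibitem[STV]{STV} S. Shelah, H. Tuuri and J. V\"a\"an\"anen, \emph{On the number of automorphisms of uncountable models}, J. Symbolic Logic \textbf{58} (1993); arXiv:math/9301205.
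\bibitem[SV]{SV} S. Shelah and P. V\"ais\"anen, \emph{The number of $L_{\infty\kappa}$-equivalent non-isomorphic models for $\kappa$ weakly compact}, Fund. Math. \textbf{174} (2002); arXiv:math/9911232.
\end{thebibliography}

\end{document}
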